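# The Decidability Frontier of Rational Synthesis with ω-Automatic Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-cooperative rational synthesis asks for a strategy of a leader under which every Nash equilibrium among the followers satisfies a specification. It is undecidable when preferences are arbitrary ω-automatic relations, and it was open which natural classes of preferences make it decidable. We answer this question for complete and transitive preferences by a dichotomy. If the preferences have no infinite ascending chain, the problem is decidable for any number of followers and any ω-regular specification, and finite-memory strategies suffice. For every fixed preference that has such a chain, the problem is undecidable with nine followers. Which case holds is itself decidable. We also show that with one follower, the problem is decidable for all complete and transitive ω-automatic preferences.

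## 1 Introduction

Games on graphs are the standard model for the synthesis of reactive systems. Classically, the environment is a single adversary. When it consists of agents with goals of their own, it is more accurate to assume that they act rationally. In *rational synthesis* [10, 13], a leader commits to a strategy and the followers answer with a Nash equilibrium (NE). In the cooperative version, the leader may choose the equilibrium. In the *non-cooperative* version (NCRS), the specification must hold in all equilibria. This is the guarantee needed for agents outside the designer's control.

Most results on NCRS treat one type of objective at a time. A uniform treatment becomes possible when preferences are *ω-automatic relations*, given by automata that read two plays synchronously [6]. In this framework, Bruyère, Filiot, Grandmont, and Raskin [3] proved that NE existence and cooperative synthesis are PSPACE-complete, whereas NCRS is undecidable, already with one follower. They asked which natural classes of preferences restore decidability, and suggested the ω-recognizable relations.

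Their undecidability proof uses a relation that is not transitive. It leaves open the standard case of game theory, that of complete and transitive preferences, which includes every preference defined by a payoff function. This paper settles that case.

**Contributions.** Our main result is a dichotomy (Theorem 3): *for a complete and transitive ω-automatic preference, NCRS is decidable if and only if the preference has no infinite ascending chain.*

We first study ascending chains. We show that each of them can be replaced, with the same supremum, by a family of words that share one tail (Lemma 7). It follows that the criterion is decidable, and that a preference with an ascending chain has one of the form $\alpha\beta^n\gamma\eta^\omega$ (Corollary 8).

We then prove decidability in the absence of ascending chains (Theorem 9). The followers may be arbitrarily many and may have different preferences. This class strictly contains the ω-recognizable orders, which have only finitely many indifference classes. For instance, it contains all lexicographic combinations of min-cost reachability and ω-regular objectives.

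Next, we show that the class cannot be enlarged: every chain of the above form makes NCRS undecidable (Theorem 14). This applies to max-reward reachability and to discounted sums with any discount factor. Finally, we prove that with one follower no condition on chains is needed (Theorem 17).

**Related work.** NCRS is decidable for LTL objectives [13], and its complexity for the usual Boolean objectives is studied in [8]. For weighted reachability games, [5] solves the case of one follower and leaves several followers open. Theorem 9 covers unit weights, but not general weights, whose comparison is not ω-automatic. Quantitative games with one follower are studied in [9], and subgame perfection for ω-recognizable preferences in [4].

Several of our tools have earlier sources. The game in which a prover announces strategies for the followers extends a Boolean construction of [8]. Saturation of upward-closed sets is the method of [1]. Ramsey arguments on comb-shaped families of infinite words appear in [2, 12, 14]. Our reduction uses a main branch with side exits, as in [3], and the budget argument for lossy counter machines [16].

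## 2 Preliminaries

We assume familiarity with ω-regular languages and with deterministic and alternating parity automata (DPW and APW). For a word $x$, we write $x[k,l)$ for its factor at positions $k,\dots,l-1$, and $x_{\le k}$, $x_{\ge k}$ for its prefixes and suffixes. A relation on infinite words is *ω-automatic* if it is accepted by a DPW reading the words synchronously. Such relations are effectively closed under Boolean operations and quantification over infinite words. Their emptiness is decidable, and a non-empty one contains an ultimately periodic tuple.

A *preference order* is a strict weak order $\prec$. That is, $\prec$ is asymmetric and the relation $x\preceq y$, defined as $y\not\prec x$, is transitive. Thus $\preceq$ is a total preorder, whose equivalence classes are the *indifference classes*. We read $x\prec y$ as "$y$ is preferred to $x$". An *ascending chain* is an infinite sequence $y_0\prec y_1\prec\cdots$. An order without one is *Noetherian*.

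An *arena* is a finite graph $(V,E)$ without dead ends, with an initial vertex $v_0$ and a partition $V_0,\dots,V_t$ of $V$. Player 0 is the *leader* and players $1,\dots,t$ are the *followers*. Plays, histories, and pure strategies are defined as usual. We write $\mathsf{Plays}(v)$ for the plays from $v$, and $\mathsf{Plays}_\sigma$ for the plays from $v_0$ consistent with a strategy $\sigma$ of the leader.

A *game* consists of an arena, a preference order $\prec_i$ on $V^\omega$ for each follower $i$, accepted by a DPW $\mathcal A_i$, and an ω-regular *specification* $G\subseteq V^\omega$. A *$\sigma$-fixed NE* is a strategy profile in which the leader plays $\sigma$ and no follower obtains a preferred outcome by deviating alone.

**Problem 1 (NCRS).** Given a game, decide whether the leader has a strategy $\sigma$, called a *solution*, such that the outcome of every $\sigma$-fixed NE belongs to $G$.

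In [3], $G$ is the set of plays that the leader prefers to a given lasso. The two formulations are equivalent: such a set is ω-regular, and any $G$ arises from the relation $V^\omega\times G$.

For a fixed preference order $\prec$ on $C^\omega$, with $C$ a finite set of colors, we denote by $\mathrm{NCRS}(\prec)$ the following restriction. Each follower $i$ has a coloring $\chi_i:V\to C$, and $x\prec_i y$ holds if and only if $\chi_i(x)\prec\chi_i(y)$.

**Example 2.** Orders with finitely many classes are Noetherian. They include Boolean ω-regular objectives and limsup payoffs. *Min-cost reachability*, where the first occurrence of color 1 should be as early as possible, has infinitely many classes and is also Noetherian. Noetherian ω-automatic orders are closed under lexicographic products.

In *max-reward reachability*, the first 1 should occur, but as late as possible. Here the words $0^n10^\omega$ form an ascending chain. For discounted sums, so do the words $1^n01^\omega$.

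**Theorem 3.** *Let $\prec$ be an ω-automatic preference order. Then $\mathrm{NCRS}(\prec)$ is decidable if and only if $\prec$ is Noetherian. Whether $\prec$ is Noetherian can be decided from a DPW accepting it.*

This follows from Corollary 8 and Theorems 9 and 14 below. We first recall three tools.

Fix a strategy $\sigma$ of the leader and a history $h$ consistent with it. Follower $i$ *can force* a set $X$ from $h$ if she has a strategy such that every continuation of $h$ consistent with it and with $\sigma$ yields a play in $X$. The next characterization is standard.

**Lemma 4.** *A play $\pi\in\mathsf{Plays}_\sigma$ is not the outcome of a $\sigma$-fixed NE if and only if some follower can force, from some prefix of $\pi$, a play that she prefers to $\pi$.*

*Proof.* Such a follower gains by following $\pi$ up to that prefix and then forcing. Suppose there is no such follower, and consider a history that leaves $\pi$ at a vertex of follower $i$. From there, $i$ cannot force a play that she prefers to $\pi$. By Borel determinacy [15], the other followers have a joint strategy that prevents such plays. Following $\pi$, and switching to these strategies after the first departure, is an NE. ∎

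**Theorem 5** ([11])**.** *A Borel total preorder on a Polish space has no strictly monotone sequence of length $\omega_1$.*

This applies to ω-automatic preference orders, since ω-regular sets are Borel.

**Theorem 6** ([12])**.** *An ω-automatic equivalence relation with countably many classes has an ω-regular set of representatives, one for each class.*

## 3 Ascending Chains

The words of an ascending chain may have infinitely many different tails, which no automaton can follow together. The key lemma of this section shows that one tail is enough. Its proof is given in Appendix A.

**Lemma 7.** *Let $\prec$ be a preference order accepted by a DPW $\mathcal A$. Every ascending chain has a subsequence $(y_n)$ for which there are a word $z$ and positions $p_0<p_1<\cdots$ such that:*

1. *$y_n$ agrees with $z$ on $[0,p_n)$, but not on $[0,p_{n+1})$;*
2. *for $i<j$, neither the last letter of $y_i[0,p_j)$ nor the state reached by $\mathcal A$ on $(y_i[0,p_j),z[0,p_j))$ depends on $i$ or $j$;*
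3. *the words $y'_n=y_n[0,p_{n+1})\,y_0[p_{n+1},\infty)$ satisfy $y'_n\prec y_{n+1}\prec y'_{n+2}$ for all $n$.*

A *comb* consists of three infinite words $z,w,\tau$ and an infinite set of marked positions $p_0<p_1<\cdots$. Its $n$-th *tooth* is
$$z[0,p_n)\;w[p_n,p_{n+1})\;\tau[p_{n+1},\infty).$$
A comb can be written as one word over a product alphabet, and being a tooth of a comb is then an ω-automatic relation. The words $y'_n$ of Lemma 7 are the teeth of a comb: take $\tau=y_0$, and let $w$ agree with $y_n$ on $[p_n,p_{n+1})$.

**Corollary 8.** *It is decidable whether an ω-automatic preference order has an ascending chain. If it does, it has one of the form $(\alpha\beta^n\gamma\eta^\omega)_{n\ge0}$ with $|\beta|=|\gamma|=|\eta|\ge1$.*

*Proof.* Consider the combs in which tooth $m$ is preferred to tooth $n$ whenever $m\ge n+2$. They form an effectively ω-regular set. By Lemma 7, this set is non-empty if and only if there is an ascending chain.

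In that case it contains an ultimately periodic comb. Choose a mark $a$ in the periodic part, and a period $p$ such that $[a,a+p)$ contains at least two marks. The teeth that start at the marks $a+np$ form a chain of the required form. ∎

## 4 Noetherian Preferences

This section proves the positive half of the dichotomy, in a uniform version.

**Theorem 9.** *NCRS is decidable for games in which every follower has a Noetherian ω-automatic preference order. If there is a solution, a finite-memory one can be computed.*

By Lemma 4, the leader excludes a bad play by promising some follower a better one. Since preferences are complete, only the best promise made so far to each follower matters. The difficulty is that there are infinitely many possible promises, and each one has two opposite effects: it excludes plays elsewhere, but it must be kept. We record the two effects separately. We treat the first by well-founded recursion and the second by saturation.

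We take the product of the arena with a DPW for $G$ and with each $\mathcal A_i$ run on pairs $(h,h)$, and keep the reachable part. We may then assume that $G$ is a parity condition on vertices. We may also assume that, for $x,y\in\mathsf{Plays}(v)$, the truth of $hx\prec_i hy$ is the same for all histories $hv$ from $v_0$. We write it $x\prec_i y$. This *order at $v$* is ω-automatic and Noetherian.

**Cuts.** A *cut* of follower $i$ at $v$ is a subset of $\mathsf{Plays}(v)$ that is upward closed for $\preceq_i$. The full cut is denoted by $\top$. For an edge $(v,v')$, the *residual* of a cut $U$ at $v$ is the cut
$$U/v'=\{x\in\mathsf{Plays}(v')\mid vx\in U\}.$$
Residuals along histories are obtained by iteration. For a cut $U'$ at $v'$, let ${\uparrow}vU'$ be the least cut at $v$ that contains $vU'$. Thus $U'\subseteq U/v'$ if and only if ${\uparrow}vU'\subseteq U$.

**Lemma 10.**

1. *The cuts of a follower at a vertex are well-ordered by inclusion.*
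2. *Let $\pi$ be a play and let $U_k$ be cuts of one follower at $\pi_k$, with $U_{k+1}\subseteq U_k/\pi_{k+1}$ for all $k$. Then equality holds for almost all $k$.*
3. *Every cut is ω-regular. One can compute a finite set of* basic *cuts, containing the full cuts and closed under residuals, such that the residuals of any given cut along all sufficiently long histories are basic.*

*Proof.* (1) Cuts are nested because $\preceq_i$ is total. If $U_0\supsetneq U_1\supsetneq\cdots$, then plays chosen in the sets $U_k\setminus U_{k+1}$ form an ascending chain.

(2) Whenever the inclusion is strict at $k$, choose $x_k\in(U_k/\pi_{k+1})\setminus U_{k+1}$ and let $\rho_k=\pi_{\le k}x_k$. If it is strict at $k<l$, the suffix of $\rho_l$ from position $k+1$ lies in $U_{k+1}$, while $x_k$ does not. Hence $\rho_k\prec_i\rho_l$. So only finitely many inclusions are strict.

(3) The indifference classes at $v$ are well-ordered from best to worst, so they are countably many by Theorem 5. By Theorem 6, they have a countable ω-regular set of representatives. A countable ω-regular language is a finite union of sets $Ku^\omega$. Hence there is a finite, suffix-closed set $T$ of ultimately periodic words such that, for every follower and vertex, each class contains a play with a suffix in $T$. This property of $T$ is decidable, so $T$ can be found by enumeration.

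Call a cut at $v$ basic if it is $\top$ or has the form
$$\{x\in\mathsf{Plays}(v)\mid \mathcal A_i\text{ accepts }(\tau,x)\text{ from }q\}$$
for some $\tau\in T$ and some state $q$. These cuts form a finite computable set that is closed under residuals.

A cut $U\ne\top$ equals $\{x\mid y\prec_i x\}$, where $y$ is a best play outside $U$. We can choose $y$ with a suffix $y_{\ge k}\in T$. Then $U$ is ω-regular, and its residuals along histories with at least $k$ edges are basic. ∎

In particular, each cut has finitely many residuals. Cuts are represented by automata, and all the operations above are effective. From now on, $\lambda,\mu,\nu$ denote vectors with one cut per follower. Inclusions and operations on them are componentwise.

**Definition 11.** A *position* is a triple $(v,\lambda,\mu)$, where the *threshold* $\lambda$ and the *obligation* $\mu$ are vectors of cuts at $v$. It is *feasible* if the leader has a strategy $\sigma$ from $v$ such that:

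- (F1) each follower $i$ can force $\mu_i$ from $v$;
- (F2) every outcome of a $\sigma$-fixed NE from $v$ that lies in all the $\lambda_i$ belongs to $G$.

The NCRS instance has a solution if and only if $(v_0,\top,\top)$ is feasible. Feasibility is preserved by shrinking $\lambda$ and by enlarging $\mu$.

**The Prover–Challenger game.** A round from $(v,\lambda,\mu)$ is played as follows.

1. Prover chooses $\mu'\subseteq\mu$. If $\mu'\neq\mu$, we say that she *tightens*. She also proposes a successor $v^*$ of $v$.
2. If $v\in V_0$, then $v'=v^*$. If $v\in V_i$ for a follower $i$, Challenger chooses any successor $v'$. If $v'\ne v^*$, we say that $i$ *declines*. In that case $\lambda_i$ is replaced by $\lambda_i\cap\mu'_i$, and then $\mu'_i$ is replaced by $\top$.
3. The next position is $(v',\lambda/v',\mu'/v')$.

An infinite run has positions $(\pi_k,\lambda^k,\mu^k)$ and defines a play $\pi$. Prover wins it if both of the following hold:

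- (W1) $\pi_{\ge k}\in\mu_i^k$ whenever follower $i$ never declines from round $k$ on;
- (W2) $\pi\in G$, or $\pi_{\ge k}\notin\lambda_i^k$ for some $i$ and $k$.

We always have $\lambda^{k+1}_i\subseteq\lambda^k_i/\pi_{k+1}$, and the same holds for $\mu_i$ unless $i$ declines. Hence deleting a finite prefix of a run does not change its winner. A position is *winning* if Prover has a winning strategy from it.

**Lemma 12.** *A position is feasible if and only if it is winning. In that case, Prover has a winning strategy that tightens finitely often in every run.*

*Proof.* Suppose that Prover wins, and let $\sigma$ follow her proposals at the leader's vertices. By (W1), follower $i$ can force her current obligation $\mu'_i$ from any history, by accepting all further proposals. This gives (F1).

Let $\pi\notin G$ be consistent with $\sigma$ and lie in all the $\lambda_i$. By (W2), there are $i$ and $k$ with $\pi_{\ge k}\in\lambda_i^k$ and $\pi_{\ge k+1}\notin\lambda_i^{k+1}$. So $i$ declined in round $k$, and $\pi_{\ge k}$ lies outside the cut $\mu'_i$ that she could force at that point. She prefers every play of this cut to $\pi_{\ge k}$. By Lemma 4, $\pi$ is not an NE outcome. This gives (F2).

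Conversely, let $\sigma$ witness feasibility. For a history $h$, let $g_i(h)$ be the least cut at its last vertex that $i$ can force from $h$. It exists by Lemma 10(1). At history $h$, Prover tightens $\mu_i$ to $g_i(h)$ exactly when $g_i(h)\subsetneq\lambda_i\cap\mu_i$.

For each follower $i$, Prover stores a strategy that forces the current obligation. It is given initially by (F1), is replaced at each tightening of $\mu_i$, and is arbitrary after $i$ declines. She proposes the moves of these strategies and of $\sigma$.

The cut $\lambda_i\cap\mu_i$ evolves by residuals, even when $i$ declines, except that it shrinks strictly at each tightening of $\mu_i$. By Lemma 10(2), Prover tightens finitely often. A follower who stops declining therefore ends up following one stored strategy, and (W1) holds.

Suppose that (W2) fails. By (F2), $\pi$ is not an NE outcome. By Lemma 4, $\pi_{\ge k}\notin g_i(\pi_{\le k})$ for some $i$ and $k$. After Prover's choice in round $k$, we have $\lambda^k_i\cap\mu'_i\subseteq g_i(\pi_{\le k})$. Since $\pi_{\ge k}\in\lambda_i^k$, it follows that $\pi_{\ge k}\notin\mu'_i$. By (W1), follower $i$ declines in some first round $l\ge k$. Her obligation then enters the threshold, so $\pi_{\ge l+1}\notin\lambda_i^{l+1}$. Thus (W2) holds after all. ∎

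**Solving the game.** A *context* is a pair $c=(v,\lambda)$. Let $\mathsf{Win}(c)$ be the set of $\mu$ such that $(v,\lambda,\mu)$ is winning. It is upward closed for inclusion.

By Lemma 10(1) and Dickson's lemma, vectors of cuts are well-quasi-ordered. So every upward-closed set has a finite *basis* of minimal elements, and every increasing sequence of such sets stabilizes.

A *step* leads from $(v,\lambda)$ to $(v',\lambda')$, where $(v,v')\in E$ and $\lambda'\subseteq\lambda/v'$. It is *exact* if $\lambda'=\lambda/v'$, and *strict* otherwise. Each move of the game makes a step on contexts, and we call the move exact or strict accordingly. A context is *below* $c$ if it is reachable from $c$ by steps of which at least one is strict. By Lemma 10(2), this relation is well-founded.

**Lemma 13.** *Given a context $c$, one can compute the basis of $\mathsf{Win}(c)$, together with finite-memory winning strategies.*

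*Proof.* We give a recursive procedure that calls itself only on contexts below $c$. By well-founded induction, we may assume that these calls terminate and are correct.

Let $D$ be the set of contexts reachable from $c$ by exact steps. It is finite, since cuts have finitely many residuals. Let $Z$ be a set of winning positions with contexts in $D$, such that each section $Z(v,\lambda)=\{\mu\mid(v,\lambda,\mu)\in Z\}$ is upward closed. Call a move *safe* if it is exact and leads to $Z$, or if it is strict and leads to a winning position. We define two further sets of positions over $D$.

- $\mathsf{Pre}(Z)$ contains the positions where Prover has a choice for which every answer of Challenger is safe.
- $\mathsf{Fin}(Z)$ is the upward closure of the set of positions with basic obligations from which Prover wins the following *auxiliary game*. Tightening is forbidden. A safe move ends the game with a win for Prover, and any other strict move ends it with a loss. Infinite runs are judged by (W1) and (W2).

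Both sets are upward closed and consist of winning positions.

*The bases of these sets are computable from that of $Z$.* The auxiliary game has finitely many positions and an ω-regular winning condition. Its strict moves are evaluated by finitely many recursive calls. It is therefore determined and solvable, with finite-memory strategies [7]. This gives $\mathsf{Fin}(Z)$.

For $\mathsf{Pre}(Z)$ at a context $(v,\lambda)$, we list finitely many candidates. Choose a successor $v^*$ and a basis element $\nu^{v^*}$ of $Z(v^*,\lambda/v^*)$. If $v\in V_0$, the candidate is ${\uparrow}v\nu^{v^*}$.

If $v\in V_i$ for a follower $i$, put $m={\uparrow}v\nu^{v^*}_i$. For each successor $v'\ne v^*$, let $c_{v'}$ be the context reached when $i$ declines the obligation $m$ and moves to $v'$. Let $S_{v'}$ be $Z(c_{v'})$ if this step is exact, and $\mathsf{Win}(c_{v'})$ if it is strict. Choose a basis element $\nu^{v'}$ of $S_{v'}$. The candidate $\mu$ is given by
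$$\mu_i=m,\qquad \mu_j=\bigcup_{(v,v')\in E}{\uparrow}v\nu^{v'}_j\quad(j\ne i).$$
Every candidate is in $\mathsf{Pre}(Z)$, by proposing $v^*$.

Conversely, let $(\mu',v^*)$ be a choice for which all answers are safe. Take $\nu^{v^*}\subseteq\mu'/v^*$. If $v\in V_0$, this candidate is contained in $\mu'$. Otherwise $m\subseteq\mu'_i$. Let $(v',\tilde\lambda,\tilde\mu)$ be the position reached by declining $\mu'_i$ and moving to $v'$. The threshold of $c_{v'}$ is contained in $\tilde\lambda$, and there are two cases.

- If the step to $c_{v'}$ is exact, both thresholds equal $\lambda/v'$, so $\tilde\mu\in Z(c_{v'})$.
- If it is strict, then $\tilde\mu\in\mathsf{Win}(c_{v'})$, because $(v',\tilde\lambda,\tilde\mu)$ is winning and shrinking the threshold preserves feasibility.

In both cases we can take $\nu^{v'}\subseteq\tilde\mu$, and the resulting candidate is contained in $\mu'$. So the candidates generate $\mathsf{Pre}(Z)$.

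*Saturation.* Let $Z_0=\emptyset$ and $Z_{n+1}=Z_n\cup\mathsf{Pre}(Z_n)\cup\mathsf{Fin}(Z_n)$. This computable sequence stabilizes at a set $Z$ of winning positions. We show that $Z$ contains every winning position over $D$.

Suppose that some winning position over $D$ lies outside $Z$, and let Prover use the strategy of Lemma 12 from it. All positions that occur are then winning, so all strict moves that occur are safe. Challenger keeps the run outside $Z$, using exact moves only, as follows.

- If Prover tightens, or if the obligation is not basic, he picks an answer that is not safe. One exists because the position is outside $\mathsf{Pre}(Z)$. This move is exact and leads outside $Z$.
- During each maximal stretch of other rounds, he follows a winning strategy of the auxiliary game. He has one because the stretch starts outside $\mathsf{Fin}(Z)$. This strategy avoids safe moves, so these moves are also exact and lead outside $Z$.

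Prover eventually stops tightening. By Lemma 10(3), the obligation is basic from some later round on. So a suffix of the run is an infinite run of the auxiliary game won by Challenger. Prover therefore loses the whole run, a contradiction.

Finally, finite-memory strategies for $Z_n$ are built by induction on $n$. Prover tightens to a basis element, plays one round or a finite-memory strategy of the auxiliary game, and then switches to one of finitely many strategies already built. ∎

*Proof of Theorem 9.* Apply Lemma 13 to $(v_0,\top)$. By Lemma 12, there is a solution if and only if the resulting basis is non-empty. Prover's proposals at the leader's vertices then give a finite-memory solution. ∎

## 5 Preferences with an Ascending Chain

We now prove the negative half. By Corollary 8, the next theorem applies to every ω-automatic preference order that is not Noetherian.

**Theorem 14.** *Let $\prec$ be a preference order, not necessarily ω-automatic, with an ascending chain $y_n=\alpha\beta^n\gamma\eta^\omega$, where $|\beta|=|\gamma|=|\eta|\geq1$. Then $\mathrm{NCRS}(\prec)$ is undecidable, already for nine followers and a Büchi specification.*

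A *reset machine* has finitely many states, each with an outgoing transition, and four registers over $\mathbb N$. A transition either resets one register to zero, or adds a vector of $\{-1,0,1\}^4$, provided that the result is non-negative. The following lemma is a variant of a result of Mayr [16]. Appendix B contains a proof.

**Lemma 15.** *It is undecidable whether a reset machine has an infinite run from its initial state for some initial register values.*

*Proof of Theorem 14.* Replacing $(\beta,\gamma,\eta)$ by $(\beta^8,\gamma\eta^7,\eta^8)$, we may assume that $|\beta|\ge8$. Let $y_\infty=\alpha\beta^\omega$. Replacing $\alpha$ by some $\alpha\beta^m$, we may assume that $y_\infty$ is either *high* (preferred to every $y_n$) or *low* (every $y_n$ is preferred to it).

Given a reset machine, we build a game in which a register value is the time left before a promised event.

**Colors.** After an initial path colored $\alpha$, plays are divided into blocks of length $|\beta|$, numbered from 0. Each follower sees $\beta$ in every block before her *event*, $\gamma$ in the block of her event, and $\eta$ afterwards. She thus receives $y_n$ if her event occurs in block $n$, and $y_\infty$ if it never occurs.

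Each register $r$ has two followers. One *holds* $r$ in even rounds and the other in odd rounds. The ninth follower is the *referee*. His event never occurs, so he is indifferent between all plays.

**Arena.** In the *main part*, round $k$ is played in block $k$ and no event occurs. Each round applies an operation to each register. In round 0, the operation is *guess* for all registers. Afterwards the leader selects successive transitions of the machine, starting from its initial state.

- A transition with vector $\delta$ takes one round, with the operation *add $\delta_r$* on each register $r$.
- A reset of $r$ takes one or more rounds, each with the operation *drain* on $r$ and *add 0* on the other registers. The referee decides when it ends.

In round $k$, for each register $r$ in turn, its holder may leave the main part through the *exit* of $r$. If nobody does, the referee may leave through the *test* of a register of his choice.

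- **Exit of $r$.** By waiting, the leader chooses a delay $d\in\mathbb N\cup\{\infty\}$. For a drain, $d=0$ is imposed. If $d=\infty$, no event occurs. Otherwise the holder's event occurs in block $k+4+d$. If the operation is add $\delta_r$, the event of the other follower of $r$ occurs in block $k+2+d-\delta_r$. After the holder's event, the referee chooses by waiting a common block for the remaining events, or waits forever.
- **Test of $r$.** Both followers of $r$ have their events in block $k+3$. The referee then chooses a later block for the other six events, or waits forever.

The choices of a round fit in one block. In an exit, the leader's wait ends at the start of block $k+1+d$, and the prescribed events occur within the next four blocks. So the arena is finite and computable. What the holder receives in an exit depends on the leader's strategy alone.

The specification $G$ consists of the plays that stay in the main part, and those that take a guess exit or a drain exit with $d<\infty$. This is a Büchi condition.

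**Correctness: from runs to solutions.** Suppose that the machine has an infinite run. The leader selects its transitions. In the exit of $r$ in round $k$, the leader chooses as delay the value $x_k^r$ of $r$ after that round. A register has value 0 throughout its reset.

A play outside $G$ takes an add exit or a test, in some round $k$ and for some register $r$.

- In an add exit, the other follower of $r$ receives $y_{k+2+x^r_{k-1}}$. By taking her exit in round $k-1$, she would receive $y_{k+3+x^r_{k-1}}$.
- In a test, the holder of $r$ receives $y_{k+3}$. By taking her exit in the same round, she would receive $y_{k+4+x_k^r}$.

So no such play is an NE outcome, and the leader's strategy is a solution.

**Correctness: from solutions to runs.** Let $\sigma$ be a solution. If $y_\infty$ is high, then $\sigma$ never chooses $d=\infty$, since the resulting play would be an NE outcome outside $G$. So each exit gives its holder either some $y_n$ or a low $y_\infty$.

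We follow a play of $\sigma$ in the main part and define integers $x_k^r$ along it. Let $x_0^r$ be the delay chosen in the guess exit of $r$, or 0 if that delay is infinite. For $k\geq1$, let
$$x_k^r=\begin{cases}x_{k-1}^r+\delta_r&\text{for add }\delta_r,\\ \max(x_{k-1}^r-1,\,0)&\text{for a drain.}\end{cases}$$
The referee ends a reset of $r$ as soon as $x_k^r=0$. We prove the following by induction on $k$, for all $r$:

> $x_k^r\ge0$, and each exit of $r$ in rounds $0,\dots,k$ gives its holder at most $y_{k+4+x_k^r}$.

This holds for $k=0$. Let $k\geq1$. Since $x_k^r\ge x_{k-1}^r-1$, the exits of earlier rounds satisfy the new bound. If round $k$ drains $r$, the rest is immediate. So assume that the operation is add $\delta_r$.

Suppose that $\sigma$ chooses a finite delay $d>x_k^r$. Consider the play that takes this exit, with the referee waiting so long that no follower of another register prefers one of her earlier exits. This is possible because there are finitely many earlier exits. We check that the two followers of $r$ cannot gain either.

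- The follower who does not hold $r$ receives $y_{k+2+d-\delta_r}\succeq y_{k+3+x^r_{k-1}}$. By induction, none of her earlier exits is better.
- The holder receives $y_{k+4+d}$, which is better than her earlier exits. If she stays in the main part instead, the others stay too and the referee tests $r$. She then receives only $y_{k+3}$.

These are all the deviations, apart from those of the indifferent referee. So the play is an NE outcome outside $G$, a contradiction. Hence $d\le x_k^r$, or $d=\infty$ and $y_\infty$ is low. In both cases the new exit satisfies the bound.

Suppose now that $x_k^r<0$. In the test of $r$ in round $k$, both followers of $r$ receive $y_{k+3}$, which by the bound is at least as good as all their earlier exits. If the referee waits long enough, the same is true for the other followers. This is again an NE outcome outside $G$, which completes the induction.

Every reset ends after finitely many rounds, and all values are non-negative. So the selected transitions form an infinite run of the machine. Lemma 15 concludes the proof. ∎

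**Remark 16.** The solutions built above are not vacuous. Taking the first exit of round 0, under the threat of a test, is an NE with outcome in $G$. By Example 2, Theorem 14 applies to max-reward reachability and to discounted sums with any discount factor. Min-cost and max-reward reachability thus lie on opposite sides of the frontier.

## 6 One Follower

With one follower, the undecidability result of [3] disappears under completeness and transitivity alone.

**Theorem 17.** *NCRS is decidable for games with one follower, whose preference is any ω-automatic preference order.*

*Proof.* For a set $Y$ of plays, let ${\downarrow}Y=\{x\mid x\prec y\text{ for some }y\in Y\}$. A strategy $\sigma$ is a solution if and only if $\mathsf{Plays}_\sigma\subseteq G\cup{\downarrow}\mathsf{Plays}_\sigma$. We claim that a solution exists if and only if there are a strategy $\sigma$ and a comb, with set of teeth $Y$, such that
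$$Y\subseteq\mathsf{Plays}_\sigma\subseteq G\cup{\downarrow}Y.\tag{$*$}$$

Condition $(*)$ clearly makes $\sigma$ a solution. Conversely, let $\sigma$ be a solution. If $\mathsf{Plays}_\sigma$ has a best element, take a comb whose teeth all equal it.

Otherwise, by Theorem 5, $\mathsf{Plays}_\sigma$ contains a cofinal ascending chain. Apply Lemma 7 to it, and let $Y=\{y'_n\mid n\ge0\}$. By item 3, ${\downarrow}Y$ contains every $y_n$ and all of $\mathsf{Plays}_\sigma$.

Let $h_n=y_n[0,p_{n+1})$. By item 1, none of these histories is a prefix of another. By item 2, $h_n$ and $y_0[0,p_{n+1})$ end in the same vertex. Define $\sigma'$ to play as $\sigma$, except that after $h_n$ it behaves as $\sigma$ does after $y_0[0,p_{n+1})$. Then $Y\subseteq\mathsf{Plays}_{\sigma'}$.

A play of $\sigma'$ is either a play of $\sigma$, or has the form $h_nx$ with $y_0[0,p_{n+1})x\in\mathsf{Plays}_\sigma$. In the second case, choose $j>n$ with $y_0[0,p_{n+1})x\prec y_j$. The word $y_j$ agrees with $z$ before $p_{n+1}$, so item 2 gives $h_nx\prec y_j$ as well. Hence $\mathsf{Plays}_{\sigma'}\subseteq{\downarrow}Y$, and $\sigma'$ satisfies $(*)$.

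It remains to decide $(*)$. It holds if and only if all teeth are plays from $v_0$ and every $\rho\in\mathsf{Plays}_\sigma$ satisfies two conditions:

- $\rho\in G\cup{\downarrow}Y$;
- $\rho$ does not split from any tooth at a vertex of the leader.

These conditions form an ω-automatic relation between the comb and $\rho$. As in the construction of values in [3], an APW can read the comb and simulate a DPW for this relation, branching existentially at the leader's vertices and universally elsewhere. We intersect its language with the ω-regular set of combs whose teeth are plays from $v_0$, and test for emptiness. ∎

## 7 Conclusion

We have classified the complete and transitive ω-automatic preferences for which non-cooperative rational synthesis is decidable. They are exactly those without an infinite ascending chain, and this criterion is effective. With one follower, the problem is decidable for all of these preferences, with or without ascending chains.

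Three questions remain. First, our algorithm terminates by well-foundedness arguments, and we give no bound on its complexity. Second, the least number of followers for which some ω-automatic preference order leads to undecidability lies between two and nine. Third, our proofs use completeness to reduce all the promises made to a follower to a single cut. Partial orders, such as Pareto combinations of several costs, would need a different argument.

## A Proof of Lemma 7

The *profile* of a pair of words on a finite interval maps each state of $\mathcal A$ to the state reached, and the largest priority seen, when reading the pair on that interval. The sequence of profiles on consecutive intervals determines acceptance.

**Making the chain homogeneous.** By compactness, we may assume that the chain converges to a word $z$, that no $y_n$ equals $z$, and that $y_n$ agrees with $z$ on $[0,n)$. Color each quadruple $i<j<k<l$ by the following data:

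- whether $y_i$ agrees with $z$ on $[0,j)$, the last letter of $y_i[0,j)$, and the state reached on $(y_i,z)$ at position $j$;
- the state reached on $(y_i,y_j)$ at position $k$;
- the profiles of $(y_i,y_j)$ and of $(y_j,y_i)$ on $[k,l)$.

By Ramsey's theorem, there is an infinite homogeneous set $p_0<p_1<\cdots$. We rename $y_{p_n}$ as $y_n$. Item 2 holds by homogeneity. So does item 1, because each $y_i$ differs from $z$ somewhere.

Let $q$ and $s$ be the common states in the first and second entries of the color, and let $e$ and $\bar e$ be the two common profiles. Put $I_k=[p_k,p_{k+1})$.

**Mixing tails.** Let $n\ge0$, and let $f$ satisfy $0\le f(k)<k$ for all $k>n$. Define $y_{n,f}$ to agree with $y_n$ on $[0,p_{n+1})$, and with $y_{f(k)}$ on $I_k$ for each $k>n$. With constant functions, $y_{n,n}=y_n$ and $y_{n,0}=y'_n$.

Let $m<n$, and consider the run of $\mathcal A$ on $(y_{m,f},y_{n,g})$. Before $p_n$ the second word is $z$, so the run is in state $q$ at $p_{m+1}$. On $I_k$ with $m<k<n$, it reads the same letters as the run on $(y_{f(k)},z)$, which goes from $q$ to $q$. On $I_n$, it reads the same letters as the run on $(y_{f(n)},y_n)$, which goes from $q$ to $s$. On $I_k$ with $k>n$, the profile is $e$ if $f(k)<g(k)$, and $\bar e$ if $f(k)>g(k)$.

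Since $y_m\prec y_n$, the sequence $e^\omega$ is accepted from $s$. For $m<n$, we obtain:

- (a) if $f(k)<g(k)$ for all $k>n$, then $y_{m,f}\prec y_{n,g}$;
- (b) if $f(k)>g(k)$ for all $k>n$, then $y_{m,f}\prec y_{n,g}$ holds if and only if $\bar e^{\,\omega}$ is accepted from $s$.

**The sequence $\bar e^{\,\omega}$ is accepted from $s$.** Suppose not. Let $f$ and $g$ be defined on all $k\geq1$, with $f(k)+2\le g(k)<k$ for all $k$ beyond some $n\ge1$. By (a), $y_{0,f}\prec y_{n,f+1}$. By (b), $y_{0,g}\not\prec y_{n,f+1}$. Therefore
$$y_{0,f}\prec y_{n,f+1}\preceq y_{0,g}.$$

Let $F$ be the set of functions with $0\le f(k)<k$ and $k-f(k)\to\infty$. For any $f_1,f_2,\ldots\in F$, there is a $g\in F$ such that, for each $i$, we have $g(k)\ge f_i(k)+2$ for almost all $k$. Indeed, for large $k$, take $g(k)=2+\max_{i\le a(k)}f_i(k)$, where $a(k)$ tends to infinity slowly enough that $k-f_i(k)\ge a(k)+3$ for all $i\le a(k)$.

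Transfinite recursion now gives functions $f_\xi\in F$, for $\xi<\omega_1$, such that the words $y_{0,f_\xi}$ are strictly increasing. This contradicts Theorem 5.

Item 3 follows: (a) gives $y_{n,0}\prec y_{n+1,n+1}$, and (b) gives $y_{n+1,n+1}\prec y_{n+2,0}$. ∎

## B Proof of Lemma 15

Let $M$ be a deterministic two-counter machine started with empty counters. We may assume that it empties its counters before halting. We build a reset machine with registers $c_1,c_2,b,s$.

From its initial state, it resets $c_1$ and $c_2$ and then simulates $M$. Each simulated instruction first moves one unit from $b$ to $s$. An increment of $c_j$ then moves one unit from $b$ to $c_j$. For a conditional decrement, the reset machine chooses between two options: move one unit from $c_j$ to $b$ and take the non-zero branch, or reset $c_j$ and take the zero branch. In the halting state of $M$, it moves any number of units from $s$ to $b$, one at a time, and returns to its initial state.

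If $M$ halts in $n$ steps, the initial value $b=2n$ allows this computation to be repeated forever.

Conversely, consider an infinite run. The sum of the registers never increases, so it is eventually constant. From then on only empty registers are reset, and every simulation that starts is faithful. The simulation increases $s$, which is bounded, and the final loop decreases $s$. So neither phase lasts forever, and the run returns to the initial state infinitely often. Hence some faithful simulation reaches the halting state, and $M$ halts. ∎
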